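# A short proof of the a priori bound for elliptic equations with harmonic map-like structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Nornberg–Ziegele a priori bound for positive solutions of $-F(x,u,Du,D^2u)=\lambda cu+u^k\langle MDu,Du\rangle+h$. It uses only the ABP estimate and the interior weak Harnack inequality. It requires no smallness of $M$ and no solution at $\lambda=0$, and it works in Lipschitz domains. We also give short proofs of their existence theorem and of the valid part of their multiplicity theorem. We show that their lower bound and two clauses of the multiplicity theorem are false.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded domain, let $p>n$, and let $b,c,h\in L^p(\Omega)$ with $b,c\ge0$. Write
$$\mathcal L^\pm u=\mathcal M^\pm(D^2u)\pm b|Du|,$$
where $\mathcal M^\pm$ are the Pucci operators with ellipticity constants $\lambda_P\le\Lambda_P$. Nornberg and Ziegele [NZ] study $L^p$-viscosity solutions of
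$$-F(x,u,Du,D^2u)=\lambda cu+u^k\langle M(x)Du,Du\rangle+h\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{$P_\lambda$}$$
Their structure conditions give $\mathcal L^-\le F\le\mathcal L^+$ and $\mu_1I\le M\le\mu_2I$ with $\mu_1>0$. So a nonnegative solution with $\Lambda_1\le\lambda\le\Lambda_2$ satisfies
$$-\mathcal L^-u\ge\mu_1u^k|Du|^2+\Lambda_1cu+h, \tag{1}$$
$$-\mathcal L^+u\le\mu_2u^k|Du|^2+\Lambda_2cu+h. \tag{2}$$
We prove their main a priori estimate, [NZ, Theorem 1.3], in the following form.

**Theorem A.** *Let $\Omega$ be a bounded Lipschitz domain, $k>0$, and $0\le\Lambda_1\le\Lambda_2$. Suppose that $\Lambda_1>0$ or $h^+\not\equiv0$. Then there is $C$ such that every nonnegative $u\in C(\overline\Omega)$ that vanishes on $\partial\Omega$ and satisfies (1) and (2) obeys*
$$\max u\le C.$$

The constant depends on $n,p,k,\lambda_P,\Lambda_P,\mu_1,\Omega$, on upper bounds for $\mu_2,\Lambda_2,\|b\|_p,\|c\|_p,\|h\|_p$, and on the following further data.

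* **Case I: $\Lambda_1>0$ and $c\not\equiv0$.** It depends on $\Lambda_1$, on a number $\eta>0$, and on a set $\omega$ of positive measure where $c\ge\eta$.
* **Case II: $h^+\not\equiv0$.** It depends on the function $h$.
* **Case III: $c\equiv0$ and $h\le0$.** No further data are needed.

In [NZ] the constant is said to depend on $c$ only through $\|c\|_\infty$ and the set $\{c=0\}$. Section 7 shows that this cannot hold literally, which is why $(\eta,\omega)$ appears in Case I and $h$ in Case II.

### Earlier proofs

For $k=0$ the fully nonlinear bound is due to Nornberg and Sirakov [NS]; see [DJ] and its references for the Laplacian. The method of [NS] combines three boundary estimates from [S1]: a quantitative strong maximum principle, a boundary weak Harnack inequality, and a boundary local maximum principle. Its shortest version known to us is Sirakov's [S2], for pairs of superlinear inequalities, which rests on the same three estimates.

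The proof in [NZ] also uses all three. In addition, it relocates the blow-up point by a comparison principle, flattens the boundary, and compares the asymptotics of two integro-exponential substitutions.

### What is new

Our proof uses none of those ingredients. It needs only the two classical estimates of Section 2, on which the boundary theory of [S1] is itself built. As in [NS, S2], we use (1) and (2) separately, but here both serve to estimate the measure of one set. With $T=\max u$, we show that
$$C^{-1}T^{-C}\le|\{u>T-1\}|\le Ce^{-T/C}.$$

The argument removes several hypotheses of [NZ, Theorem 1.3]: that $\mu_2$ is small, that $(P_0)$ has a strong solution, that $\partial\Omega\in C^{1,1}$, that $c$ is bounded, and that $k$ is an odd integer. When $h^+\not\equiv0$ it also reaches $\lambda=0$.

The proof occupies Sections 2–4. The remaining sections treat the other three theorems in the introduction of [NZ]. No result of [NZ] is used.

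## 2. Tools

Differential inequalities are meant in the $L^p$-viscosity sense, with undifferentiated occurrences of the unknown treated as coefficients. Thus $-\mathcal L^-u\ge g|Du|^2+f$ means that
$$\operatorname*{ess\,lim\,sup}_{x\to x_0}\big(-\mathcal L^-\phi-g|D\phi|^2-f\big)\ge0$$
whenever $\phi\in W^{2,p}_{\rm loc}\subset C^1$ touches $u$ from below at $x_0$. Strong sub- and supersolutions are viscosity sub- and supersolutions [KS2]. All constants may depend on $n,p,\lambda_P,\Lambda_P$.

**ABP estimate** [KS1, Proposition 2.8]. *Let $G$ be bounded and open, $0\le f\in L^p(G)$, and $z\in C(\overline G)$. If $z\le0$ on $\partial G$ and $-\mathcal L^+z\le f$ in $\{z>0\}$, then*
$$\max z\le C\|f\|_{L^n(\{z>0\})},$$
*where $C$ depends on upper bounds for $\operatorname{diam}G$ and $\|b\|_p$.*

**Interior weak Harnack inequality** ([KS2]; with a zero-order term, [SS, Theorems A and 2.1]). *If $v\ge0$ and $-\mathcal L^-v+av\ge0$ in $B_{2r}$, then*
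$$\Big(r^{-n}\int_{B_r}v^\varepsilon\Big)^{1/\varepsilon}\le C\inf_{B_r}v,$$
*where $\varepsilon,C>0$ depend on upper bounds for $r^{1-n/p}\|b\|_{L^p(B_{2r})}$ and $r^{2-n/p}\|a\|_{L^p(B_{2r})}$.*

Quadratic gradient terms are removed by the classical convex change of unknown. Allowing a factor of $2$ makes its viscosity justification immediate. Put
$$f_*=\tfrac12f^+-2f^-,$$
an increasing and $2$-Lipschitz function of $f$.

**Lemma 1.** *Let $\Phi\in C^2(\mathbb R)$ satisfy $\Phi'>0$ and $\Phi''\ge0$. Let $g$ be continuous and $f\in L^p$.*

*(a) If $-\mathcal L^-u\ge g|Du|^2+f$ and $\Lambda_P\Phi''(u)\le g\Phi'(u)$, then $-\mathcal L^-\Phi(u)\ge\Phi'(u)f_*$.*

*(b) If $-\mathcal L^+u\le g|Du|^2+f$ and $\lambda_P\Phi''(u)\ge g\Phi'(u)$, then $-\mathcal L^+\Phi(u)\le2\Phi'(u)f^+$.*

*Proof.* A test function touching $\Phi(u)$ at $x_0$ is locally of the form $\Phi(\phi)$, where $\phi$ touches $u$ from the same side. We have
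$$D^2\Phi(\phi)=\Phi'(\phi)D^2\phi+\Phi''(\phi)D\phi\otimes D\phi.$$
Since $D\phi$ is continuous, in case (a) this gives
$$\frac{-\mathcal L^-\Phi(\phi)}{\Phi'(\phi)}\ge-\mathcal L^-\phi-g|D\phi|^2-o(1)\qquad(x\to x_0).$$
Near $x_0$ the ratio $\Phi'(\phi)/\Phi'(u)$ lies in $[\frac12,2]$, so $\Phi'(\phi)f\ge\Phi'(u)f_*$. This proves (a). In case (b) the displayed inequality holds for $\mathcal L^+$ with the direction reversed, and $\Phi'(\phi)f\le2\Phi'(u)f^+$. ∎

## 3. Two facts about supersolutions

The first says that there is no positive supersolution when the potential is large on most of a ball. It is an eigenvalue bound in the spirit of [BNV].

**Lemma 2.** *There are $A,\tau>0$, depending only on $n,p,\lambda_P,\Lambda_P$, with the following property. If $a\ge0$ and*
$$r^{1-n/p}\|b\|_{L^p(B_{2r})}+r^{2-n/p}\|a\|_{L^p(B_{2r})}\le\tau, \tag{3}$$
*then no positive $v$ satisfies $-\mathcal L^-v\ge(Ar^{-2}-a)v$ in $B_{2r}$.*

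*Proof.* Suppose $v$ exists. Scale to $r=1$, take $\tau\le1$, and normalize $\inf_{B_1}v=1$. Since $-\mathcal L^-v+av\ge0$, the weak Harnack inequality gives a point of $B_{1/2}$ where $v\le H$. The constant $H$ does not depend on $A$ or $\tau$.

Set $A=4n\Lambda_PH$, $P=2H(1-|x|^2)$, and $z=P-v$ on $\overline B_1$. Then $z<0$ on $\partial B_1$ and $\max z\ge H/2$. On $\{z>0\}$ we have $1\le v\le2H$, so
$$-\mathcal L^+z\le-\mathcal L^-P-(A-a)v\le4Hb+2Ha.$$
ABP gives $H/2\le CH\tau$, which is false for small $\tau$. ∎

The second is a crude form of the classical global integrability of supersolutions (compare [L]). Write $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $B^x=B_{d(x)/2}(x)$.

**Lemma 3.** *Let $\Omega$ be a bounded Lipschitz domain and $x_0\in\Omega$. If $v\ge0$ and $-\mathcal L^-v+av\ge0$ in $\Omega$, then every $E\subset\Omega$ of positive measure satisfies*
$$|E|^N\inf_Ev\le C\inf_{B^{x_0}}v.$$
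*Here $N,C>0$ depend on $\Omega$, $x_0$ and upper bounds for $\|a\|_p,\|b\|_p$.*

*Proof.* Put $i(x)=\inf_{B^x}v$. For $S\subset B^x$ of positive measure, the weak Harnack inequality gives
$$\big(|S|/d(x)^n\big)^{1/\varepsilon}\inf_Sv\le C\,i(x). \tag{4}$$
If $|x-y|\le d(x)/4$, then $S=B_{d(x)/4}(y)$ lies in $B^x\cap B^y$. So $i(x)$ and $i(y)$ are comparable, with a uniform constant.

Let $0<\rho\le\frac12$. Any $x$ with $d(x)\ge\rho$ can be joined to $x_0$ by at most $C\log(1/\rho)$ such steps. Indeed, on the axis of a uniform interior cone at $x$ we have $d(x+te)\ge(t+d(x))/C$. Geometrically growing steps along that axis reach a fixed compact subset of $\Omega$, and boundedly many further steps reach $x_0$. Hence
$$\rho^{C}\,i(x)\le i(x_0)\qquad\text{whenever }d(x)\ge\rho. \tag{5}$$

Since $|\{d<\rho\}|\le C\rho$, we can take $\rho$ to be a small fixed multiple of $|E|$ such that at least half of $E$ lies in $\{d\ge\rho\}$. Cover $\{d\ge\rho\}$ by at most $C\rho^{-n}$ balls of radius $\rho/2$ centered in it. One center $x$ satisfies $|E\cap B^x|\ge\rho^{n+1}/C$. Apply (4) with $S=E\cap B^x$, and then (5). ∎

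## 4. Proof of Theorem A

Assume $T=\max u\ge1$, and let $E=\{u>T-1\}$.

**Step 1: a polynomial lower bound for $|E|$.** Put
$$K=1+\mu_2T^k/\lambda_P,\qquad z=e^{K(u-T)}-e^{-1}.$$
Then $z\le0$ on $\partial\Omega$, $\max z=1-e^{-1}$, and $\{z>0\}\subset E$. By (2) and Lemma 1(b),
$$-\mathcal L^+z\le2K(\Lambda_2Tc+h^+).$$
In Case III the right side vanishes. This contradicts ABP, so $\max u<1$ in that case. In the other cases, ABP and Hölder's inequality give
$$1\le CT^{k+1}|E|^{\frac1n-\frac1p}. \tag{6}$$

**Step 2: a bound at one interior point.** We find $x_0$ and $\ell$, independent of $u$, such that
$$\inf_{B^{x_0}}u\le\ell. \tag{7}$$
Suppose that $u\ge\ell$ on $B_{2r}(x_0)\subset B^{x_0}$, and that $0<L\le\mu_1\ell^k/\Lambda_P$. By (1) and Lemma 1(a), the function $v=e^{Lu}$ satisfies
$$-\mathcal L^-v\ge Vv\quad\text{in }B_{2r}(x_0),\qquad V=L(\Lambda_1\ell c+h)_*.$$

In Case I, let $x_0\in\Omega$ be a density point of $\omega$, and take
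$$L=1,\qquad a=Ar^{-2}\chi_{\Omega\setminus\omega}+2|h|.$$
Then $V\ge Ar^{-2}-a$ as soon as $\Lambda_1\ell\eta\ge2Ar^{-2}$.

In Case II, let $x_0\in\Omega$ be an $L^p$-Lebesgue point of $h$ with $h(x_0)>0$, and take
$$L=\frac{2A}{r^2h(x_0)},\qquad a=2L|h-h(x_0)|.$$
Then $V\ge Lh_*\ge Ar^{-2}-a$.

In both cases the left side of (3) tends to $0$ with $r$. Fix $r\le d(x_0)/4$ so that (3) holds, and then fix $\ell$ large enough to meet the conditions above. Lemma 2 gives a contradiction. This proves (7).

**Step 3: an exponential upper bound for $|E|$.** Define $\Phi$ by
$$\Phi''=\min\{1,\mu_1|s|^k/\Lambda_P\}\,\Phi',\qquad\Phi(0)=\Phi'(0)=1.$$
The minimum is at most $1$, and equals $1$ for large $s$. Hence
$$C^{-1}e^s\le\Phi'(s)\le\Phi(s)\le e^s\qquad(s\ge0).$$
By (1) and Lemma 1(a), the function $v=\Phi(u)$ satisfies $-\mathcal L^-v+2|h|v\ge0$ in $\Omega$. Lemma 3 and (7) give
$$|E|^Ne^{T}\le Ce^{\ell}. \tag{8}$$

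Combining (6) and (8), we get $1\le CT^{k+1}e^{-\sigma T}$ with $\sigma=(\frac1n-\frac1p)/N>0$. Therefore $T\le C$. ∎

## 5. Existence

From now on $\partial\Omega\in C^{1,1}$. In this section $b$ and $c$ may change sign, and $\mathcal M$ is either Pucci operator.

**Theorem B.** *Let $b,c,f\in L^p$, $\mu\in L^\infty$, $\varphi\in W^{2,p}$, $m>1$ and $k\ge0$. Let $\beta$ be continuous with $|\beta(s)|\le C_\beta|s|^k$. Put $\delta=\|f\|_p+\|\varphi\|_{W^{2,p}}$. There are $\varepsilon_0,C>0$, depending only on $n,p,m,k,\lambda_P,\Lambda_P,\Omega,\|b\|_p$, such that if*
$$\|c\|_p\le\varepsilon_0,\qquad\|\mu\|_\infty C_\beta\,\delta^{m+k-1}\le\varepsilon_0,$$
*then the problem*
$$\mathcal M(D^2u)+b|Du|+\mu\beta(u)|Du|^m+cu=f\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega$$
*has a strong solution with $\|u\|_{W^{2,p}}\le C\delta$.*

This contains all three cases of [NZ, Theorem 1.1]. In each of them $c\in L^q$ with $q\ge p$, so $\|c\|_p\le|\Omega|^{1/p-1/q}\|c\|_q$, and it suffices to take their $\varepsilon_1$ small.

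We use one further standard result ([W]; [KS3, Proposition 2.4]). For $g\in L^p$, the problem $\mathcal M(D^2u)=g$, $u|_{\partial\Omega}=\varphi$ has a unique solution $Sg\in W^{2,p}$, and
$$\|Sg\|_{W^{2,p}}\le C(\|g\|_p+\|\varphi\|_{W^{2,p}}).$$
Thus $S:L^p\to C^1(\overline\Omega)$ is compact. By ABP it is continuous into $C(\overline\Omega)$, and so, by compactness, into $C^1(\overline\Omega)$.

*Proof of Theorem B.* If $u\in W^{2,p}$ equals $\varphi$ on $\partial\Omega$ and $|\mathcal M(D^2u)|\le|b||Du|+|g|$, then
$$\|u\|_{C^1}+\|u\|_{W^{2,p}}\le C_*(\|g\|_p+\|\varphi\|_{W^{2,p}}). \tag{9}$$
Indeed, ABP bounds $\|u\|_\infty$. The drift is then absorbed in the $W^{2,p}$ estimate by the interpolation inequality $\|Du\|_\infty\le\theta\|u\|_{W^{2,p}}+C_\theta\|u\|_\infty$.

If $\delta=0$, take $u=0$. Otherwise put $R=3C_*\delta$ and $Q(u)=cu+\mu\beta(u)|Du|^m$. On the ball $\|u\|_{C^1}\le R$ we have, for small $\varepsilon_0$,
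$$\|Q(u)\|_p\le\varepsilon_0\big(3C_*+(3C_*)^{m+k}\big)\delta\le\delta.$$
Suppose $u$ lies in this ball and $u=tS(f-b|Du|-Q(u))$ for some $t\in[0,1]$. By positive homogeneity of $\mathcal M$ and (9),
$$\|u\|_{C^1}+\|u\|_{W^{2,p}}\le2C_*\delta<R.$$
So no such $u$ lies on the boundary of the ball. The Leray–Schauder theorem gives a solution for $t=1$. ∎

## 6. Multiplicity

Let $b,c\ge0$ again, let $k$ be an odd positive integer, and let $\mu>0$ be constant. Consider
$$-\Delta u-b|Du|=\lambda cu+\mu u^k|Du|^2+h,\qquad u\in H^1_0\cap L^\infty. \tag{$P'_\lambda$}$$
Write $u\ll v$ if $v-u\ge\epsilon d$ for some $\epsilon>0$.

For $a,g\in L^p$ with $a\ge0$, the problem $-\Delta v-b|Dv|+av=g$, $v|_{\partial\Omega}=0$ has a solution $G_ag\in W^{2,p}$. This follows from ABP, (9) and the Leray–Schauder theorem. The difference of two solutions solves a linear equation with drift bounded by $b$. Hence $G_a:L^p\to C_0^1(\overline\Omega)$ is well defined, continuous and compact. The strong maximum principle and Hopf's lemma for $L^p$ coefficients (see [NS, Section 3]) say that $G_ag_1\ll G_ag_2$ if $g_1\le g_2$ and $g_1\not\equiv g_2$. Put $w=G_0(c+|h|)$.

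**Theorem C.** *Suppose $(P'_0)$ has a solution $u_0\ge0$ with $cu_0\not\equiv0$, and*
$$\mu(1+\|u_0\|_\infty)^k\|w\|_\infty<1. \tag{10}$$
*Then there is $\bar\lambda\in(0,\infty)$ with the following properties.*

1. *For $\lambda\ge0$, a nonnegative solution exists if and only if $\lambda\le\bar\lambda$. These solutions are uniformly bounded, and those with $\lambda>0$ satisfy $u\gg u_0$.*
2. *For $0\le\lambda<\bar\lambda$ there are two solutions $u_0\le u_{\lambda,1}\ll u_{\lambda,2}$.*
3. *We have $u_{\lambda,1}\ll u_{\lambda',1}$ for $\lambda<\lambda'$, and $u_{\lambda,1}\to u_0$ in $C^1(\overline\Omega)$ as $\lambda\to0^+$.*

Condition (10) is an explicit form of the condition $\mu<\delta^\star$ of [NZ], whose threshold also depends on $u_0$. For the solution $u_0$ given by Theorem B, (10) holds for all small $\mu$. Theorem C gives every conclusion of [NZ, Theorem 1.4] except the two disproved in Section 7. Multiplicity at $\lambda=0$ with $b=0$ and $h\ge0$ was studied in [ADP, AB]. We follow Amann's index scheme [A]; see also [DJ].

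*Proof.* Use the substitution of [ADP],
$$v=\psi(u),\qquad\psi(s)=\int_0^se^{\mu t^{k+1}/(k+1)}\,dt.$$
It preserves $\ll$ between bounded functions and turns $(P'_\lambda)$ into
$$-\Delta v-b|Dv|=f_\lambda(v):=\psi'(u)(\lambda cu+h).$$
In particular, solutions lie in $W^{2,p}$ by linear theory. Note that
$$\partial_vf_\lambda=\mu u^k(\lambda cu+h)+\lambda c.$$
Put $v_0=\psi(u_0)$.

*Bounds.* Let $v\ge0$ be a solution with $\lambda\ge0$. Put $z=v_0-v$ and $t=\max z\ge0$. On $\{z>0\}$,
$$-\Delta z-b|Dz|\le f_0(v_0)-f_0(v)\le\mu\|u_0\|_\infty^k\,t\,|h|.$$
By comparison, $z\le\mu\|u_0\|_\infty^k\,t\,w$. So (10) forces $t=0$, that is, $v\ge v_0$.

Let $\xi>0$ be the first Dirichlet eigenfunction of $-\Delta\xi=\nu c\xi$. For $\lambda\ge\nu$, testing $(P'_\lambda)$ with $\xi$ and using $u\ge u_0$ gives
$$(\lambda-\nu)\int cu_0\xi\le\int h^-\xi.$$
Hence $\lambda<\Lambda$ for a fixed $\Lambda$. Also $h^+\not\equiv0$, since otherwise $v_0\le0$. Theorem A with $\Lambda_1=0$ now gives $\max v<R$ for a fixed $R$. We take $R>1+\max v_0$.

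*The least solution.* Let $a=1+\mu R^k|h|$. For $0\le\lambda\le\Lambda$ and $v\in C_0^1(\overline\Omega)$ with $v_0\le v\le R$, set
$$\mathcal T_\lambda v=G_a(f_\lambda(v)+av).$$
This map is continuous in $(\lambda,v)$ and has relatively compact range. It is strictly increasing in $v$ and in $\lambda$, with distinct ordered arguments giving values ordered by $\ll$. Its fixed points are exactly the nonnegative solutions, and $\mathcal T_0v_0=v_0$.

If $\mathcal T_\lambda\bar v\le\bar v$ for some $\bar v$, then the iterates $\mathcal T_\lambda^jv_0$ increase to a least fixed point $v_{\lambda,1}\le\bar v$. For small $\lambda$ we may take
$$\bar v=v_0+C_0\lambda w,\qquad C_0=(1+\|u_0\|_\infty)\,\psi'(1+\|u_0\|_\infty).$$
Indeed, $\psi^{-1}(\bar v)\le u_0+1$ for small $\lambda$, so (10) gives
$$f_\lambda(\bar v)\le f_0(v_0)+C_0\lambda(|h|+c)\le-\Delta\bar v-b|D\bar v|.$$
Thus $v_{\lambda,1}$ exists for small $\lambda$. It tends to $v_0$ uniformly, and hence in $C^1$ by compactness.

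By compactness there is also a largest $\bar\lambda\in(0,\Lambda)$ for which a fixed point $v^*$ exists. For $\lambda<\bar\lambda$ we have $\mathcal T_\lambda v^*\ll v^*$, so $v_{\lambda,1}$ exists and $v_{\lambda,1}\ll v^*$. Strict monotonicity gives the orderings in assertions 1 and 3.

*The second solution.* Let $\mathcal K=\{v\in C_0^1:v\ge v_0,\ \|v\|_{C^1}\le R'\}$, with $R'$ so large that $\mathcal K$ contains the range of $\mathcal T$. Fix $0\le\lambda<\bar\lambda$, and consider the relatively open sets
$$U=\{v\in\mathcal K:\max v<R\},\qquad O=\{v\in\mathcal K:v\ll v^*\}\subset U.$$
No $\mathcal T_s$ with $s\in[\lambda,\Lambda]$ has a fixed point on the relative boundary of $U$, and $\mathcal T_\Lambda$ has none at all. So the fixed point index of $\mathcal T_\lambda$ on $U$ is $0$.

The set $O$ is convex and contains both $v_0$ and $\mathcal T_\lambda(\overline O)$. The linear homotopy to the constant map $v_0$ shows that the index on $O$ is $1$. Hence there is a fixed point $v_{\lambda,2}\in U\setminus\overline O$. Minimality and strict monotonicity give $v_{\lambda,1}\ll v_{\lambda,2}$. ∎

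## 7. Statements of [NZ] that cannot hold

Let $\Omega$ be a ball, $k$ odd, $F=\Delta$, and $M=\mu I$ with any $\mu>0$. Let $\xi_1>0$ be the first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. With $\psi$ as in Section 6, the functions $U_t=\psi^{-1}(t\xi_1)$, $t>0$, vanish on $\partial\Omega$ and satisfy
$$-\Delta U_t=\lambda_1c_tU_t+\mu U_t^k|DU_t|^2,\qquad c_t=\frac{\psi(U_t)}{U_t\psi'(U_t)}. \tag{11}$$
Convexity of $\psi$ on $[0,\infty)$ gives $0<c_t\le1$, and $c_t\to1$ at $\partial\Omega$. Moreover $\max U_t\to\infty$ as $t\to\infty$.

**The constant in Theorem 1.3.** All the problems (11) have $h=0$, $u_0=0$, $\|c_t\|_\infty=1$ and $\{c_t=0\}=\emptyset$. So these data do not determine a bound.

We may also read (11) with $c=0$ and $h=\lambda_1\psi(U_t)/\psi'(U_t)$. This $h$ tends to $0$ in $L^p$, and the solution $u_0$ from Theorem B tends to $0$ as well. So when $c\equiv0$, upper bounds for $\|h\|_p$ and $\|u_0\|_\infty$ do not suffice either.

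**Theorem 1.2.** This theorem asserts a uniform bound on $u^-$ for supersolutions of $(P_\lambda)$. Since $k$ is odd and $c_t\le1$, the function $u=-U_t$ satisfies
$$-\Delta u\ge\lambda_1u+\mu u^k|Du|^2.$$
These are classical supersolutions of the single problem with $c=1$, $h=0$, $\lambda=\lambda_1$. Their negative parts are unbounded.

**The blow-up clause of Theorem 1.4.** This clause asserts that $\max u_{\lambda,2}\to\infty$ as $\lambda\to0$. Its hypotheses $u_0\ge0$ and $cu_0\not\equiv0$ force $h^+\not\equiv0$. Theorem A with $\Lambda_1=0$ therefore excludes this blow-up for every admissible choice of data.

**The continuum clause of Theorem 1.4.** Let $\Sigma\subset\mathbb R\times C(\overline\Omega)$ be the set of solution pairs of $(P'_\lambda)$. The clause asserts that $\Sigma$ contains a continuum whose parts in $\{\lambda\le0\}$ and in $\{\lambda\ge0\}$ are both unbounded.

Take $b=0$, $c=h=1$ and $\mu$ small. The transformed equation is $-\Delta v=\psi'(u)(\lambda u+1)$. For $\lambda\le0$ its right side is positive on $\{v<0\}$, so every solution with $\lambda\le0$ is nonnegative. For any $\lambda$, a nonnegative solution satisfies $-\Delta v+Cv\ge1$ for some $C$, and hence $v\gg0$. In particular, Theorem B provides a solution $u_0$ to which Theorem C applies.

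By elliptic estimates, uniform convergence in $\Sigma$ implies $C^1$ convergence. So the nonnegative solutions form an open and closed subset of $\Sigma$. A connected subset of $\Sigma$ that meets $\{\lambda\le0\}$ therefore consists of nonnegative solutions. By Theorem C, its part in $\{\lambda\ge0\}$ is bounded.
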